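\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Plasmon Resonant Nanoparticles: Sharp Small Volume Expansions and Uniformity in the Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

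\begin{abstract}
We study the validity of the quasi-static approximation to Maxwell's equations for a plasmonic particle of size $\delta$. For an arbitrary open set, we obtain the sharp remainder and range of validity in terms of the distances from the electric and magnetic contrasts to the Neumann--Poincar\'e spectrum. We then remove the distance to the spectrum. For every Lipschitz particle with non-resonant permeability and for almost every frequency, the remainder is $O(\delta^4)$ uniformly in the electron relaxation time, even inside the essential spectrum. This fails for a set whose boundary is smooth except at one point. At isolated bright resonances, a corrected polarization tensor gives an expansion that holds down to zero loss.
\end{abstract}

\noindent{\footnotesize {\bf Mathematics subject classification (MSC2020):} 35Q61, 35C20, 78A45, 47B10}

\section{Introduction}

A metallic particle that is small compared to the wavelength scatters and absorbs light strongly at certain frequencies. In the quasi-static approximation these frequencies are read from the spectrum of the Neumann--Poincar\'e operator, and the scattered field is that of a dipole given by a polarization tensor. The approximation is most useful for materials of small loss, and this is also where it is hardest to justify.

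Let $\delta$ be the size of the particle and let $d_\eps$, $d_\mu$ be the distances from the electric and magnetic contrasts to the spectrum. Set $d_\sigma=\min\{d_\eps,d_\mu\}$. The main theorems of Ammari, Deng and Millien \cite{ADM} state the dipole expansion for one or two smooth particles with the remainder $O(\delta^4/d_\sigma)$. They are derived in the regime $\delta\ll d_\sigma$. A similar relation between size and loss is used for the Helmholtz equation in \cite{AKL}. The size dependence of individual resonances is analyzed in \cite{ARYZ,AM}. Volume integral equations are used for nonmagnetic particles near a fixed eigenvalue in \cite{MS,CGS}, and \cite{CGS} reaches detunings $\delta^h$ with $h<2$.

All these results require the contrast to keep some distance from the spectrum. For a polyhedron the spectrum contains an interval \cite{LP}, so they give no information in the limit of small loss on a whole band of frequencies. Helsing and Perfekt \cite{HP} showed that the static polarizability of a Lipschitz domain still has a limit almost everywhere, although the electrostatic problem may have no solution of finite energy. Limiting absorption for Maxwell's equations at a conical tip of fixed size is treated in \cite{BCR1,BCR2}. We are not aware of any earlier small volume expansion that is uniform in the loss inside the essential spectrum.

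In this paper we prove three expansions, and we test their hypotheses on examples.

First, for any bounded open set and with absolute constants, the remainder is at most
\[
C\,\frac{\delta^4}{d_\eps d_\mu}\Big(1+\frac{\delta}{d_\sigma}\Big)
\qquad\text{whenever}\qquad \delta^2\le c\,d_\eps d_\mu .
\]
If only one parameter is resonant, this recovers the remainder of \cite{ADM} and extends the range to $\delta^2\ll d_\sigma$. The bound is attained, and the range cannot be enlarged. If both parameters are resonant, the remainder $O(\delta^4/d_\sigma)$ stated in \cite{ADM} is false, even for an ellipsoid and $\delta\ll d_\sigma$.

Second, and this is our main point, no distance to the spectrum is needed for a Lipschitz particle with non-resonant permeability. For almost every frequency the remainder is $O(\delta^4)$ uniformly in the relaxation time. The proof rests on a Hilbert--Schmidt property of a cubic polynomial in the static operator, which we establish for every Lipschitz domain. The null set of frequencies cannot be removed, and the Lipschitz hypothesis cannot be dropped even at a single point.

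Third, after a correction of the polarization tensors, the range becomes $\delta^4\ll$ loss for every shape and for both parameters. Near an isolated bright resonance no lower bound on the loss is needed. Corrections of this kind are familiar in physics \cite{MW,MFZ,FMR}; what we add is the uniform error bound.

The paper is organized as follows. Sections \ref{sec2} and \ref{sec3} introduce the static operator and the material model. Section \ref{sec4} contains the Hilbert--Schmidt property and the resolvent estimates. The expansions are derived in section \ref{sec5}, where our main results are stated in Theorems \ref{theoA}, \ref{theoB} and \ref{theoC}. Section \ref{sec6} shows their optimality. Some open points are listed in section \ref{sec7}, and two technical lemmas are proved in the appendix.

\section{Plasmonic resonances}\label{sec2}

Throughout, $B$ is a nonempty open subset of the unit ball $\mathbb B$ of $\R^3$. It need not be connected, so that any number of particles is allowed. Fields on $B$ are extended by zero, and $\|\cdot\|$ is the $L^2$ norm or the operator norm. A constant is \emph{absolute} if it is independent of all the data, including $B$.

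Let $\cG\subset L^2(\R^3)^3$ be the space of curl-free fields. The orthogonal projection $\Pi$ onto $\cG$ is the Fourier multiplier $\xi\xi^\top/|\xi|^2$. We set
\[
\cH=\{f\in L^2(B)^3:\ \nabla\cdot f=0\text{ in }B\},\qquad A=\tfrac12 I-\chi_B\Pi:\ \cH\to\cH .
\]
The operator $A$ is self-adjoint, and its spectrum $\sigma_B$ lies in $[-\frac12,\frac12]$. Let $\cI f=\int_Bf$, so that $\cI^*$ maps a vector to the corresponding constant field. For $\lambda\notin\sigma_B$ define
\[
R(\lambda)=(\lambda-A)^{-1},\qquad M(\lambda)=\cI R(\lambda)\cI^*,\qquad
d(\lambda)=\min\{1,\operatorname{dist}(\lambda,\sigma_B)\}.
\]
We also put $R(\infty)=0$ and $d(\infty)=1$.

These are the usual objects when the boundary is regular; compare \cite{FP,CDS,AM}. We say that $B$ is Lipschitz if it is locally the region above a Lipschitz graph. Let $\mathcal S_B$ be the single layer potential with kernel $-1/(4\pi|x-y|)$. The Neumann--Poincar\'e operator $\cK_B^*$ on $H^{-1/2}(\partial B)$ is characterized by $(\partial_\nu\mathcal S_B)^-=-\frac12I+\cK_B^*$.

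\begin{prop}\label{propNP}
If $B$ is Lipschitz, then $\sigma_B=\sigma(\cK_B^*)$ and
\[
M(\lambda)e=\int_{\partial B}y\,(\lambda-\cK_B^*)^{-1}[\nu\cdot e]\,d\sigma(y),\qquad e\in\C^3 .
\]
If $B$ is smooth, then the essential spectrum of $A$ is contained in $\{0,\frac12\}$.
\end{prop}

\begin{proof}
Let $\gamma f=\nu\cdot f$ be the normal trace on $\cH$. We have $\Pi f=-\nabla\mathcal S_B[\gamma f]$. Hence $\gamma A=\cK_B^*\gamma$, and $A=\frac12I$ on $\ker\gamma$. The range of $\gamma$ consists of the densities with zero mean on the boundary of each component of $B$. It is closed and contains the range of $\cK_B^*-\frac12I$. So, for $\lambda\ne\frac12$, the operator $\lambda-A$ is invertible (respectively Fredholm) exactly when $\lambda-\cK_B^*$ is. The point $\frac12$ belongs to both spectra. The formula for $M$ follows from $\int_Bf=\int_{\partial B}y\,\gamma f\,d\sigma$. Finally, $\cK_B^*$ is compact when $B$ is smooth.
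\end{proof}

We call an isolated eigenvalue $\lambda_0$ of $A$ \emph{bright} if $\cI$ is injective on $\ker(\lambda_0-A)$, that is, if each of its modes has a dipole moment. The eigenvalue $\frac16$ of a ball is an example.

\section{Drude's model and the scattering problem}\label{sec3}

The particle occupies $D=\delta B$. Its permittivity and permeability are $\eps_c,\mu_c$, and those of the background are $\eps_m,\mu_m>0$. We assume that $\eps=\eps_c/\eps_m$ and $\mu=\mu_c/\mu_m$ are nonzero, and we set
\[
\lambda_\eps=\frac{\eps+1}{2(\eps-1)},\quad \lambda_\mu=\frac{\mu+1}{2(\mu-1)},\quad
d_\eps=d(\lambda_\eps),\quad d_\mu=d(\lambda_\mu),\quad d_\sigma=\min\{d_\eps,d_\mu\}.
\]
The material is \emph{passive} if $\Im\eps,\Im\mu\ge0$. In that case $\Im\lambda_\eps,\Im\lambda_\mu\le0$.

As in \cite{ADM}, Drude's model reads
\begin{equation}\label{drude}
\eps_c=\eps_0\Big(1-\frac{\omega_p^2}{\omega^2+i\omega/\tau}\Big),\qquad
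\mu_c=\mu_0\Big(1-\frac{F\omega^2}{\omega^2-\omega_0^2+i\omega/\tau}\Big),
\end{equation}
where $\omega>0$ is the frequency, $\tau\in(0,\infty)$ is the relaxation time, $\omega_p>0$ and $F\ge0$. Let $s_\eps(\omega)$ and $s_\mu(\omega)$ be the values of $\lambda_\eps$ and $\lambda_\mu$ in the lossless limit $\tau=\infty$.

The contrast $\lambda_\eps$ is a real M\"obius function of $\omega^2+i\omega/\tau$. For fixed $\omega$ it therefore describes a circular arc or a half-line in the lower half-plane, orthogonal to the real axis. This curve starts at $s_\eps(\omega)$. It ends, as $\tau\to0$, at a point outside $[-\frac12,\frac12]$, possibly at infinity. The map $s_\eps$ and its inverse preserve null sets, and $s_\eps$ sends $(0,\omega_p)$ onto $(-\frac12,\frac12)$. In the same way, $\inf_\tau d_\mu>0$ whenever $s_\mu(\omega)\notin\sigma_B$. This holds in particular if the lossless permeability is positive.

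We measure lengths in units of $1/(\omega\sqrt{\eps_m\mu_m})$, and we multiply $E$ by $\sqrt{\eps_m}$ and $H$ by $\sqrt{\mu_m}$. The field $U=(E,H)\in L^2_{\rm loc}(\R^3)^6$ then satisfies
\begin{equation}\label{maxwell}
\nabla\times E=i\big(1+(\mu-1)\chi_D\big)H,\qquad \nabla\times H=-i\big(1+(\eps-1)\chi_D\big)E
\end{equation}
in the sense of distributions in $\R^3$, and $U-U^i$ satisfies the Silver--M\"uller radiation condition. The incident field is a plane wave
\[
U^i=(E^i,H^i)=(e,\theta\times e)\,e^{i\theta\cdot x},\qquad |\theta|=|e|=1,\quad \theta\cdot e=0 .
\]

Let $g_k(x)=e^{ik|x|}/(4\pi|x|)$, and let
\[
\bG(x)=\begin{pmatrix}(I+D^2)g_1& i\nabla g_1\times\\ -i\nabla g_1\times&(I+D^2)g_1\end{pmatrix}
\]
be the Green matrix of the background. Our object of study is the remainder $\cR$ in
\begin{equation}\label{expansion}
U(x)-U^i(x)=\delta^3\,\bG(x)\begin{pmatrix}M(\lambda_\eps)E^i(0)\\ M(\lambda_\mu)H^i(0)\end{pmatrix}+\cR(x).
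\end{equation}
The first row of (\ref{expansion}) is the expansion of \cite{ADM} in our units. We measure the remainder in the norm
\[
\|\cR\|_*=\sup_{|x|\ge1}|x|\,|\cR(x)|,
\]
which also controls its far-field pattern.

\section{Volume integral operators}\label{sec4}

\subsection{Definitions}

For $f\in\cH$ define, on $B$,
\[
\cN_\delta f=g_\delta*f+\delta^{-2}\nabla\nabla\cdot\big((g_\delta-g_0)*f\big),\qquad
\cC_\delta f=\nabla\times(g_\delta*f).
\]
Both fields are divergence free, so these operators act on $\cH$. Let $J:\cH\to L^2(\R^3)^3$ be given by $Jf=(1-\Delta)^{-1/2}f$, and set
\[
\|f\|_-=\|Jf\|,\qquad \|u\|_+=\sup\{|\langle u,f\rangle|:\ f\in\cH,\ \|f\|_-\le1\}.
\]
Then $\|f\|_-\le\|f\|$. If $u$ is the restriction to $B$ of $v\in H^1(2\mathbb B)^3$, then $\|u\|_+\le C\|v\|_{H^1(2\mathbb B)}$. We also need the far-field map, with values in the tangential fields on the unit sphere:
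\[
\cF_\delta f(\theta)=(I-\theta\theta^\top)\int_Be^{-i\delta\theta\cdot y}f(y)\,dy .
\]
For an operator $T$ we write $\Re T=(T+T^*)/2$ and $\Im T=(T-T^*)/(2i)$.

\begin{lemm}\label{lemop}
The operators $\cN_\delta$ and $\cC_\delta$ are compact and depend analytically on $\delta$. For $0\le\delta\le1$, with absolute constants,
\begin{gather}
\|\cN_\delta f\|_+\le C\|f\|_-,\qquad \|\cC_\delta f\|_+\le C\|f\|,\qquad \|\cC_\delta f\|\le C\|f\|_-,\label{mapping}\\
\cN_\delta=\cN_0+\frac{i\delta}{6\pi}\cI^*\cI+O(\delta^2),\qquad \cC_\delta=\cC_0+\delta^2\cC^{(2)}+O(\delta^3),\label{taylor}
\end{gather}
where $\cN_0$, $\cC_0$ and $\cC^{(2)}$ are self-adjoint. Moreover,
\begin{equation}\label{positive}
\langle\cN_0f,f\rangle=\big\|(-\Delta)^{-1/2}(I-\Pi)f\big\|^2,\qquad
\Im\cN_\delta=\frac{\delta}{16\pi^2}\cF_\delta^*\cF_\delta .
\end{equation}
\end{lemm}

\begin{proof}
The convolution kernel of $\cN_\delta$ is
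\[
\frac1{4\pi}\sum_{j\ge0}(i\delta)^j\Big(\frac{|x|^{j-1}}{j!}I-\frac{D^2|x|^{j+1}}{(j+2)!}\Big),
\]
and that of $\cC_\delta$ is $\nabla g_\delta\times$. This gives analyticity and (\ref{taylor}). Cut off both kernels smoothly, leaving them unchanged for $|x|\le3$. Their derivatives of order $k$ are $O(|x|^{-1-k})$ and $O(|x|^{-2-k})$, respectively. By a dyadic decomposition, their Fourier transforms are $O((1+|\xi|)^{-2})$ and $O((1+|\xi|)^{-1})$. This proves (\ref{mapping}) and compactness.

The symbol of $\cN_0$ is $|\xi|^{-2}(I-\xi\xi^\top/|\xi|^2)$, which gives the first identity in (\ref{positive}). The second follows from $\Im g_\delta(x)=\frac{\delta}{16\pi^2}\int_{S^2}e^{i\delta\theta\cdot x}d\theta$.
\end{proof}

\subsection{A Hilbert--Schmidt property}

The embedding $J$ is not Hilbert--Schmidt. We show that it becomes so once the spectral points $0$ and $\pm\frac12$ are removed. For smooth domains, a Hilbert--Schmidt property of a polynomial in the volume integral operator appears in \cite{Zhou}. On a Lipschitz domain the static operator is not polynomially compact in general, and the factor $J$ is needed.

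For a measurable set $\Omega$, let $T_\Omega=\chi_\Omega\Pi\chi_\Omega$ on $L^2(\R^3)^3$, and let
\[
p(t)=t(1-t)(1-2t).
\]
The next two lemmas are proved in Appendix \ref{app}.

\begin{lemm}\label{lemhalf}
Let $\Omega$ be a half-space. Then $p(T_\Omega)=0$. If $\psi$ is a smooth field supported in $\{|y|\le r_0\}$ and $f_l=T_\Omega^l\chi_\Omega\psi$, then
\[
|f_l(y)|+|\Pi f_l(y)|\le C(1+|y|)^{-3},\qquad l=0,1,2,
\]
where $C$ depends only on $r_0$ and $\|\psi\|_{C^3}$.
\end{lemm}

\begin{lemm}\label{lemflat}
Let $\phi$ be a compactly supported Lipschitz function on $\R^2$. There is a bi-Lipschitz map $\Phi$ of $\R^3$ onto itself that sends $\{y_3>0\}$ onto $\{y_3>\phi(y_1,y_2)\}$, satisfies $\frac12\le\det D\Phi\le\frac32$, and is such that
\begin{equation}\label{besov}
\iint_{\R^3\times\R^3}\frac{|D\Phi(x)-D\Phi(y)|^2}{|x-y|^4}\,dx\,dy<\infty .
\end{equation}
\end{lemm}

\begin{prop}\label{propHS}
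Let $B$ be Lipschitz and let $q(\lambda)=\lambda(1-4\lambda^2)$. Then $Jq(A)$ is a Hilbert--Schmidt operator.
\end{prop}

\begin{proof}
We have $q(A)=2p(T_B)$ on $\cH$. By duality it suffices to show that $p(T_B):H^1(\R^3)^3\to L^2(\R^3)^3$ is Hilbert--Schmidt.

\emph{Step 1: localization.} Cover $\overline B$ by finitely many balls $O$ such that, in the concentric ball $4O$, the set $B$ coincides with a set $\Omega$ that is either $\R^3$ or a rotated graph domain as in Lemma \ref{lemflat}. The kernel of $\Pi$ is $O(|x-y|^{-3})$, so $(1-\chi_{(k+1)O})\Pi\chi_{kO}$ is Hilbert--Schmidt on $L^2$. Hence, for $k\le3$ and modulo Hilbert--Schmidt operators,
\[
T_B^k\chi_O\equiv\chi_{(k+1)O}T_B\,\chi_{kO}\cdots\chi_{2O}T_B\,\chi_O\equiv T_\Omega^k\chi_O .
\]
Using a smooth partition of unity, we may replace $B$ by $\Omega$. Since $p(\Pi)=0$, only the graph domains remain. Since $\Pi$ commutes with rotations, we may assume that $\Omega=\{y_3>\phi(y_1,y_2)\}$.

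\emph{Step 2: flattening.} Take $\Phi$ from Lemma \ref{lemflat} and let $\chi=\chi_{\{y_3>0\}}$. Set
\[
\jmath=(\det D\Phi)^{1/2},\qquad \Theta=\jmath\,D\Phi^{-\top},\qquad Vf=\jmath\,f\circ\Phi .
\]
The operator $V$ is unitary on $L^2$ and maps $\cG$ onto $\Theta\cG$. Therefore $VT_\Omega V^{-1}=T_\Theta:=\chi\Pi_\Theta\chi$, where $\Pi_\Theta$ is the orthogonal projection onto $\Theta\cG$. Composition with $\Phi$ is bounded on $H^1$. So it suffices to show that $K=p(T_\Theta)\,\jmath$ is Hilbert--Schmidt from $H^1$ to $L^2$.

Fix a nonzero real radial function $\psi\in C_c^\infty(\R^3)$, and put $\psi_{x,r}(y)=r^{-3/2}\psi((y-x)/r)$. Plancherel's formula gives
\[
\int_0^\infty\!\!\int_{\R^3}|\langle u,\psi_{x,r}\rangle|^2\,dx\,\frac{dr}{r^2}=c\,\|(-\Delta)^{-1/2}u\|^2,\qquad c>0 .
\]
Apply this to the components of $K^*u_n$, where $(u_n)$ is an orthonormal basis of $L^2$, and sum over $n$. We obtain
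\begin{equation}\label{frame}
\|K(1-\Delta)^{-1/2}\|_{\HS}^2\le C\sum_{i=1}^3\int_0^\infty\!\!\int_{\R^3}\|K(\psi_{x,r}e_i)\|^2\,dx\,\frac{dr}{r^2}.
\end{equation}

\emph{Step 3: freezing the coefficients.} Fix $r>0$ and a point $x$ at which $\Phi$ is differentiable. Let $\Theta_0=\Theta(x)$, and set
\[
\kappa(y)=|D\Phi(y)-D\Phi(x)|,\qquad w(y)=r^{-3/2}\big(1+|y-x|/r\big)^{-3}.
\]
Then $|\Theta-\Theta_0|+|\jmath-\jmath(x)|\le C\kappa$. The linear change of variables $D\Phi(x)$ conjugates $\Pi_{\Theta_0}$ to $\Pi$, and $T_{\Theta_0}$ to the operator of a half-space. After a translation and a dilation, Lemma \ref{lemhalf} shows that $p(T_{\Theta_0})=0$ and that the fields $f_l=T_{\Theta_0}^l\chi\psi_{x,r}e_i$ satisfy
\[
|f_l|+|\Pi_{\Theta_0}f_l|\le Cw,\qquad l=0,1,2,
\]
uniformly in $x$ and $r$.

Write $f_l=u+v$ with $u=\Pi_{\Theta_0}f_l$. The field $\Theta\Theta_0^{-1}u$ belongs to $\Theta\cG$, and $\Theta^{-\top}\Theta_0^\top v$ is orthogonal to $\Theta\cG$. Hence
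\[
(\Pi_\Theta-\Pi_{\Theta_0})f_l=\Pi_\Theta\big(I-\Theta^{-\top}\Theta_0^\top\big)v-(I-\Pi_\Theta)\big(I-\Theta\Theta_0^{-1}\big)u,
\]
and so $\|(T_\Theta-T_{\Theta_0})f_l\|\le C\|\kappa w\|$. Now use
\[
T_\Theta^k-T_{\Theta_0}^k=\sum_{l<k}T_\Theta^{k-1-l}(T_\Theta-T_{\Theta_0})T_{\Theta_0}^l,\qquad k\le3,
\]
together with $p(T_{\Theta_0})=0$ and $|(\jmath-\jmath(x))\psi_{x,r}|\le C\kappa w$. This gives $\|K(\psi_{x,r}e_i)\|\le C\|\kappa w\|$. Finally,
\[
\int_0^\infty r^{-5}\big(1+|x-y|/r\big)^{-6}dr=c\,|x-y|^{-4}.
\]
The right-hand side of (\ref{frame}) is therefore bounded by a multiple of the integral in (\ref{besov}).
\end{proof}

\subsection{Resolvent estimates}

For $\lambda\notin\sigma_B$ define
\[
m(\lambda)=\max\{1,\|JR(\lambda)J^*\|\}\le 1/d(\lambda).
\]
If $u\in\cH$ and $\|u\|_+<\infty$, then $u=J^*w$ with $\|w\|=\|u\|_+$, by the Riesz representation theorem. Thus
\begin{equation}\label{weighted}
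\|R(\lambda)u\|_-\le m(\lambda)\|u\|_+ .
\end{equation}
For real $s$ let $\Gamma(s)=\{\lambda\ne s:\ |\lambda-s|\le2|\Im\lambda|\}$. The following lemma, and the use of determinants in its proof, go back to Birman and Entina \cite{BE}; see also \cite[Section 6.1]{Yafaev}.

\begin{lemm}\label{lemBE}
If $X$ is a Hilbert--Schmidt operator on $\cH$ with values in a Hilbert space, then for all $t>0$,
\[
\Big|\Big\{s\in\R:\ \sup_{\lambda\in\Gamma(s)}\|XR(\lambda)X^*\|>t\Big\}\Big|\le\frac{C\|X\|_{\HS}^2}{t}.
\]
\end{lemm}

\begin{proof}
By taking adjoints we may restrict ourselves to $\Im\lambda>0$. The operator $W(\lambda)=-XR(\lambda)X^*/t$ is of trace class, analytic in $\lambda$, and $\Im W\ge0$. Hence
\[
|\det(I-iW)|^2=\det(I+2\Im W+W^*W)\ge1+\|W\|^2 .
\]
So $h=\log|\det(I-iW)|$ is a nonnegative harmonic function, and $h\ge\frac12\log2$ wherever $\|W\|\ge1$. Also $\eta\,h(i\eta)\to\|X\|_{\HS}^2/t$ as $\eta\to\infty$. Therefore $h$ is the Poisson integral of a positive measure of mass $\pi\|X\|^2_{\HS}/t$. The nontangential maximal function of a Poisson integral is of weak type $(1,1)$ \cite[Chapter I]{Garnett}, and the claim follows.
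\end{proof}

\begin{prop}\label{propres}
Let $B$ be Lipschitz and let $m^*(s)=\sup_{\lambda\in\Gamma(s)}m(\lambda)$. Then, for all $t>0$,
\[
\big|\{s\in[-1,1]:\ q(s)^2m^*(s)>t\}\big|\le C_B/t .
\]
In particular, $m^*(s)<\infty$ for almost every real $s$.
\end{prop}

\begin{proof}
Let $X=Jq(A)$. We have
\[
q(\lambda)^2JR(\lambda)J^*=J\big(q(\lambda)^2-q(A)^2\big)R(\lambda)J^*+XR(\lambda)X^* .
\]
The first term on the right is a polynomial in $\lambda$, so it is bounded for $|\lambda|\le2$. For $|\lambda|\ge2$ we have $m(\lambda)=1$. If $\lambda\in\Gamma(s)$ and $s'$ is real, then $|s-s'|\le3|\lambda-s'|$. Thus $|q(s)|\le27|q(\lambda)|$, and for $|s|\le1$,
\[
q(s)^2m^*(s)\le C\Big(1+\sup_{\lambda\in\Gamma(s)}\|XR(\lambda)X^*\|\Big).
\]
Proposition \ref{propHS} and Lemma \ref{lemBE} give the estimate. For $|s|>1$, the cone $\Gamma(s)$ is at a positive distance from $\sigma_B$.
\end{proof}

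\section{Small volume expansion}\label{sec5}

\subsection{Volume integral formulation}

For $y\in B$ let
\[
P(y)=(\eps-1)E(\delta y),\qquad Q(y)=(\mu-1)H(\delta y),\qquad \Psi=(P,Q),
\]
and write $U^i_\delta(y)=U^i(\delta y)$. Since $\eps,\mu\neq0$, both $P$ and $Q$ belong to $\cH$. The equations (\ref{maxwell}) are the background equations with compactly supported sources, so
\begin{equation}\label{represent}
U(x)-U^i(x)=\delta^3\int_B\bG(x-\delta y)\Psi(y)\,dy,
\end{equation}
where the convolution is understood in the sense of distributions. We restrict this identity to $D$, and use $(\eps-1)^{-1}=\lambda_\eps-\frac12$ and $\nabla\nabla\cdot(g_0*f)=-\Pi f$. For $\lambda_\eps,\lambda_\mu\notin\sigma_B$, the scattering problem is then equivalent to
\begin{equation}\label{system}
\begin{aligned}
P&=R(\lambda_\eps)\big[E^i_\delta+\delta^2\cN_\delta P+i\delta\,\cC_\delta Q\big],\\
Q&=R(\lambda_\mu)\big[H^i_\delta+\delta^2\cN_\delta Q-i\delta\,\cC_\delta P\big].
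\end{aligned}
\end{equation}

For $|x|\ge1$ and $\delta\le\frac14$, the function $y\mapsto\bG(x-\delta y)-\bG(x)$ has norm $O(\delta/|x|)$ in $H^1(2\mathbb B)$. Hence
\begin{equation}\label{dipole}
\|U-U^i-\delta^3\bG\,\cI\Psi\|_*\le C\delta^4\big(\|P\|_-+\|Q\|_-\big),
\end{equation}
where $\cI$ acts on each of the two components of $\Psi$.

\subsection{Derivation of the asymptotic formula}

Let $P_0=R(\lambda_\eps)\cI^*E^i(0)$ and $Q_0=R(\lambda_\mu)\cI^*H^i(0)$. The following estimate measures $P$ only in the weak norm. This is what will allow us to use Proposition \ref{propres}.

\begin{prop}\label{propmain}
There are absolute constants $c,C>0$ with the following property. Let $\lambda_\eps,\lambda_\mu\notin\sigma_B$, and let $a\ge m(\lambda_\eps)$ and $b\ge1/d_\mu$. If $\delta^2ab\le c$, then the scattering problem has a unique solution, and
\begin{gather}
\|P\|_-\le Ca(1+\delta b),\qquad \|Q\|\le Cb(1+\delta a),\label{apriori}\\
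\|P-P_0\|_-\le C\delta ab(1+\delta a),\qquad \|Q-Q_0\|\le C\delta ab(1+\delta b),\label{difference}\\
\|\cR\|_*\le C\delta^4ab\,(1+\delta a+\delta b).\label{mainbound}
\end{gather}
If $a\ge1/d_\eps$, then (\ref{apriori}) and (\ref{difference}) also hold with $\|\cdot\|$ in place of $\|\cdot\|_-$.
\end{prop}

\begin{proof}
By (\ref{mapping}) and (\ref{weighted}), any solution of (\ref{system}) satisfies
\[
\|P\|_-\le Ca\big(1+\delta^2\|P\|_-+\delta\|Q\|\big),\qquad
\|Q\|\le Cb\big(1+\delta^2\|Q\|+\delta\|P\|_-\big).
\]
Since $a,b\ge1$, the terms containing $\delta^2$ can be absorbed when $c$ is small. Substituting each inequality into the other and absorbing $\delta^2ab$, we obtain (\ref{apriori}). The same argument shows that the homogeneous system has only the zero solution. The system is a compact perturbation of the identity, so it is uniquely solvable.

The components of $U^i_\delta-U^i(0)$ are $O(\delta)$ in the norm $\|\cdot\|_+$. Therefore
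\[
\|P-P_0\|_-\le Ca\big(\delta+\delta^2\|P\|_-+\delta\|Q\|\big),\qquad
\|Q-Q_0\|\le Cb\big(\delta+\delta^2\|Q\|+\delta\|P\|_-\big),
\]
and (\ref{apriori}) gives (\ref{difference}). Since $|\cI f|\le C\|f\|_-$, the estimate (\ref{dipole}) yields
\[
\|\cR\|_*\le C\delta^3\big(\|P-P_0\|_-+\|Q-Q_0\|\big)+C\delta^4\big(\|P\|_-+\|Q\|\big),
\]
which proves (\ref{mainbound}). For the last assertion, repeat the argument with $\|R(\lambda_\eps)\|\le a$ in place of (\ref{weighted}).
\end{proof}

Taking $a=1/d_\eps$ and $b=1/d_\mu$, we obtain our first main result.

\begin{theo}\label{theoA}
There are absolute constants $c,C>0$ such that the following holds for every open set $B\subset\mathbb B$ and all nonzero $\eps,\mu\in\C$. If $0<\delta^2\le c\,d_\eps d_\mu$, then the scattering problem has a unique solution, and the remainder in (\ref{expansion}) satisfies
\[
\|\cR\|_*\le C\,\frac{\delta^4}{d_\eps d_\mu}\Big(1+\frac\delta{d_\sigma}\Big).
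\]
\end{theo}

The constants do not depend on the number of particles, on their regularity, or on the gaps between them. For $\mu=1$, the remainder is $O(\delta^4/d_\eps+\delta^5/d_\eps^2)$ in the range $\delta^2\le c\,d_\eps$.

The second main result imposes no condition on $d_\eps$.

\begin{theo}\label{theoB}
Let $B$ be Lipschitz.
\begin{enumerate}
\item[(i)] Let the material be given by (\ref{drude}). For almost every $\omega$ with $s_\mu(\omega)\notin\sigma_B$, there are $\delta_0,C>0$ such that
\[
\|\cR\|_*\le C\delta^4\qquad\text{for all }0<\delta\le\delta_0\text{ and all }\tau\in(0,\infty).
\]
For almost every $\omega$, with no condition on $s_\mu(\omega)$, there are $c,C>0$ independent of $\tau$ such that $\|\cR\|_*\le C\delta^4d_\mu^{-1}(1+\delta/d_\mu)$ whenever $\delta^2\le c\,d_\mu$.
\item[(ii)] Let $I\subset[-1,1]\setminus\{0,\pm\frac12\}$ be compact and let $d_0>0$. There are $c,C>0$ such that, for each $\rho\in(0,1)$, there is a set $Z_\rho$ of measure at most $\rho$ for which
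\[
\|\cR\|_*\le C\delta^4/\rho
\]
whenever $\Re\lambda_\eps\in I\setminus Z_\rho$, $\Im\lambda_\eps\ne0$, $d_\mu\ge d_0$ and $\delta\le c\rho$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) By Proposition \ref{propres}, for almost every $\omega$ the value $s=s_\eps(\omega)$ is finite and $m^*(s)<\infty$. The curve $\tau\mapsto\lambda_\eps$ lies in $\Gamma(s)$ for large $\tau$. The rest of it is at a positive distance from $[-\frac12,\frac12]$. So $a=\sup_\tau m(\lambda_\eps)$ is finite. Proposition \ref{propmain} with $b=1/d_\mu$ gives the second assertion. The first follows because $\inf_\tau d_\mu>0$ when $s_\mu(\omega)\notin\sigma_B$.

(ii) The function $|q|$ is bounded below on $I$. By Proposition \ref{propres}, the set $Z_\rho=\{s\in I:\ m^*(s)>C_1/\rho\}$ has measure at most $\rho$ for a suitable $C_1\ge1$. Apply Proposition \ref{propmain} with $a=C_1/\rho$ and $b=1/d_0$.
\end{proof}

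Thus, in the remainder $\delta^4/d_\sigma$, the distance to the spectrum is replaced by the measure of the excluded set. This remains meaningful when $\sigma_B$ contains an interval. By the symmetry $(E,H)\mapsto(H,-E)$, the roles of $\eps$ and $\mu$ in part (ii) can be exchanged.

\subsection{Corrected polarization tensors}

We now consider passive materials close to a resonance, where (\ref{expansion}) fails. Let $\Lambda=\operatorname{diag}(\lambda_\eps,\lambda_\mu)$, and define on $\cH^2$
\[
\bL_\delta=\begin{pmatrix}A+\delta^2\cN_\delta&i\delta\,\cC_\delta\\-i\delta\,\cC_\delta&A+\delta^2\cN_\delta\end{pmatrix}.
\]
If $\eps$ or $\mu$ equals $1$, the corresponding row and column are deleted, together with the corresponding components of $\Psi$ and $U^i$. The scattering problem reads $(\Lambda-\bL_\delta)\Psi=U^i_\delta$.

Let $\widehat\bL_\delta$ be the Taylor polynomial of degree three of $\bL_\delta$ in $\delta$. By (\ref{taylor}),
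\begin{equation}\label{dissip}
\|\bL_\delta-\widehat\bL_\delta\|\le C\delta^4,\qquad \Im\widehat\bL_\delta=\frac{\delta^3}{6\pi}\cI^*\cI .
\end{equation}
When $\widehat R=(\Lambda-\widehat\bL_\delta)^{-1}$ exists, we define
\[
\widehat M=\cI\widehat R\,\cI^*,\qquad \widehat d=\min\{1,\|\widehat R\|^{-1}\},\qquad
\widehat\cR=U-U^i-\delta^3\bG\widehat M\,U^i(0).
\]
The matrix $\widehat M$ includes the shift of the resonances, the radiative damping and the magnetoelectric coupling. By (\ref{dissip}), $\widehat R$ exists if both parameters are lossy, and then $\widehat d\ge\min\{1,|\Im\lambda_\eps|,|\Im\lambda_\mu|\}$.

\begin{theo}\label{theoC}
Let $B\subset\mathbb B$ be open and let the material be passive.
\begin{enumerate}
\item[(i)] There are absolute constants $c,C>0$ such that, if $\delta^4\le c\,\widehat d$, the scattering problem has a unique solution and
\[
\|\widehat\cR\|_*\le C\delta^4/\widehat d .
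\]
\item[(ii)] Let $\lambda_0$ be a bright eigenvalue and let $d_0>0$. There are $c,C>0$ such that, for $|\lambda_\eps-\lambda_0|\le c$, $d_\mu\ge d_0$ and $0<\delta\le c$, the scattering problem has a unique solution, $\widehat M$ is defined, and
\[
\|\widehat\cR\|_*\le C\delta^4\big(1+|\widehat M|\big).
\]
Lossless materials are included.
\end{enumerate}
\end{theo}

\begin{proof}
By passivity and (\ref{dissip}), every $\Psi\in\cH^2$ satisfies
\begin{equation}\label{energy}
\frac{\delta^3}{6\pi}|\cI\Psi|^2\le\|(\Lambda-\widehat\bL_\delta)\Psi\|\,\|\Psi\| .
\end{equation}
The same inequality holds for the adjoint of $\Lambda-\widehat\bL_\delta$.

(i) From (\ref{energy}) we get
\[
\|\cI\widehat R\|^2\le\frac{6\pi}{\delta^3\widehat d},\qquad \|\widehat R\,\cI^*\|^2\le\frac{6\pi}{\delta^3\widehat d}.
\]
Let $W=\bL_\delta-\widehat\bL_\delta$. For small $c$ we have $\|\widehat RW\|\le\frac12$. Hence
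\[
(\Lambda-\bL_\delta)^{-1}=\widehat R+\widehat R\,W(I-\widehat RW)^{-1}\widehat R
\]
exists and has norm at most $2/\widehat d$. Moreover,
\[
\big|\cI(\Lambda-\bL_\delta)^{-1}\cI^*-\widehat M\big|\le2\|\cI\widehat R\|\,\|W\|\,\|\widehat R\,\cI^*\|\le C\delta/\widehat d .
\]
Since $U^i_\delta=U^i(0)+O(\delta)$, we obtain $\cI\Psi=\widehat MU^i(0)+O(\delta/\widehat d)$. The result follows from (\ref{dipole}).

(ii) Because $\lambda_0$ is isolated and bright, $\|f\|\le C(\|(\lambda_0-A)f\|+|\cI f|)$ on $\cH$. Also $\|f\|\le d_0^{-1}\|(\lambda_\mu-A)f\|$. Perturbations of size $O(|\lambda_\eps-\lambda_0|+\delta)$ can be absorbed, so for small $c$,
\begin{equation}\label{observ}
\|\Psi\|\le C\big(\|(\Lambda-\widehat\bL_\delta)\Psi\|+|\cI\Psi|\big),
\end{equation}
and likewise for the adjoint. Combining this with (\ref{energy}), we see that $\Lambda-\widehat\bL_\delta$ and its adjoint are bounded below by a multiple of $\delta^3$. Thus $\widehat R$ exists, $\widehat d\ge\delta^3/C$, and part (i) applies. Using (\ref{observ}) and then its adjoint version, we find
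\[
\|\widehat R\|\le C\big(1+\|\cI\widehat R\|\big),\qquad
\|\cI\widehat R\|=\|\widehat R^*\cI^*\|\le C\big(1+|\widehat M|\big).
\]
Hence $1/\widehat d\le C(1+|\widehat M|)$, and the proof is complete.
\end{proof}

\section{Optimality of the expansions}\label{sec6}

In this section, $\sup$ denotes the supremum over the incident plane waves.

\subsection{The range of validity}

Let $\mu=1$, and set $\cL_\delta=A+\delta^2\cN_\delta$ and $A_\delta=\Re\cL_\delta$. The scattering problem is $(\lambda_\eps-\cL_\delta)P=E^i_\delta$. Since $\Im\cL_\delta\ge0$, we have $\|(\lambda-\cL_\delta)^{-1}\|\le1/|\Im\lambda|$ for $\Im\lambda<0$. The far-field pattern of $E-E^i$ is $\frac{\delta^3}{4\pi}\cF_\delta P$. It is therefore the integral kernel of
\[
\cT_B(\lambda,\delta)=\frac{\delta^3}{4\pi}\cF_\delta(\lambda-\cL_\delta)^{-1}\cF_\delta^*
\]
at $\lambda=\lambda_\eps$, and so
\begin{equation}\label{Tbound}
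\|\cT_B(\lambda_\eps,\delta)\|\le4\pi\sup\|U-U^i\|_* .
\end{equation}

\begin{lemm}\label{lempeak}
Let $B$ be Lipschitz and $\delta>0$. Let $s\in(-\frac12,\frac12)$ lie outside the essential spectrum of $A$. Then $s-\cL_\delta$ is invertible. If $s$ is an eigenvalue of $A_\delta$, then $\|\cT_B(s,\delta)\|\ge4\pi$.
\end{lemm}

\begin{proof}
The operator $s-\cL_\delta$ is Fredholm of index zero. If $(s-\cL_\delta)P=0$, then $\cF_\delta P=0$ by (\ref{positive}). By Rellich's lemma \cite{CK}, the field radiated by $P$ vanishes in the unbounded component of $\R^3\setminus\overline D$. Suppose it vanishes on one side of $\partial D$ near a boundary point. In a small ball around that point, it then solves the constant coefficient Maxwell system of the other side. So it is analytic, and it vanishes in that ball. Proceeding from component to component, we get $P=0$.

Now let $A_\delta P=sP$ with $P\ne0$. By (\ref{positive}),
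\[
(s-\cL_\delta)P=-\frac{i\delta^3}{16\pi^2}\cF_\delta^*\cF_\delta P .
\]
Hence $\cF_\delta P\ne0$ and $\cT_B(s,\delta)\cF_\delta P=4\pi i\,\cF_\delta P$.
\end{proof}

At a bright eigenvalue, $M(\lambda_\eps)$ is unbounded as $\tau\to\infty$. By Lemma \ref{lempeak}, the true field stays bounded for each fixed $\delta$. So the null set in Theorem \ref{theoB} cannot be removed. The next result shows that the scale $d_\eps\asymp\delta^2$ is critical for every shape and every isolated mode, bright or not.

\begin{theo}\label{theorange}
Let $B$ be Lipschitz and $\mu=1$. Let $\lambda_0\in(-\frac12,\frac12)$ be an isolated eigenvalue of $A$ of finite multiplicity. There are $\kappa>0$ and real contrasts $\lambda_\eps=\lambda_0+\kappa\delta^2+O(\delta^4)$ for which $\sup\|\cR\|_*\ge1-O(\delta)$.
\end{theo}

\begin{proof}
By (\ref{positive}), $\langle\cN_0f,f\rangle=0$ only if $\Pi f=f$, and then $Af=-f/2$. So the compression of $\cN_0$ to $\ker(\lambda_0-A)$ is positive definite. Let $\kappa$ be one of its eigenvalues. Since $A_\delta=A+\delta^2\cN_0+O(\delta^4)$, the operator $A_\delta$ has an eigenvalue $\lambda_0+\kappa\delta^2+O(\delta^4)$ \cite{Kato}. Take this eigenvalue as $\lambda_\eps$. Lemma \ref{lempeak} and (\ref{Tbound}) give $\sup\|U-U^i\|_*\ge1$, whereas the dipole term in (\ref{expansion}) is $O(\delta^3/d_\eps)=O(\delta)$.
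\end{proof}

By continuity, the same conclusion holds with a small positive loss. For these contrasts, the bound of Theorem \ref{theoA} would be $O(\delta)$. Hence the constant $c$ in that theorem cannot be taken arbitrarily large.

\subsection{The size of the remainder}

\begin{theo}\label{theosharp}
Let $\lambda_\eps=\lambda_1-id_\eps$ and $\lambda_\mu=\lambda_2-id_\mu$, where $d_\eps\le d_\mu\to0$ and $\delta^2=o(d_\eps d_\mu)$.
\begin{enumerate}
\item[(i)] There are a union $B$ of two ellipsoids and $\lambda_1,\lambda_2\in\sigma_B$ such that, in this limit,
\[
\sup\|\cR\|_*\ge c\,\frac{\delta^4}{d_\eps d_\mu}\Big(1+\frac{\delta}{d_\sigma}\Big).
\]
\item[(ii)] There are an ellipsoid $B$ and $\lambda_1,\lambda_2\in\sigma_B$ such that, for $d_\eps=d_\mu=\delta^{3/4}$ and small $\delta$,
\[
\sup\|\cR\|_*\ge c\,\delta^{-1/2}\,\frac{\delta^4}{d_\sigma}.
\]
\end{enumerate}
Both lower bounds hold already for the far-field pattern of the electric field.
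\end{theo}

\begin{proof}
We first take any two isolated points $\lambda_1,\lambda_2$ of $\sigma_B$, with eigenprojections $\pi_1,\pi_2$. Define the real $3\times3$ matrices
\[
Y_1=\cI\pi_1\cC_0\pi_2\cI^*,\qquad Y_2=\cI\pi_1\cC_0\pi_2\cC_0\pi_1\cI^* .
\]
Then $Y_2\neq0$ exactly when $\pi_2\cC_0\pi_1\cI^*\ne0$. In particular, $Y_1\ne0$ implies $Y_2\ne0$.

Put $a=1/d_\eps$, $b=1/d_\mu$, $e=E^i(0)$ and $h=H^i(0)$. We have $R(\lambda_\eps)=ia\pi_1+O(1)$ and $R(\lambda_\mu)=ib\pi_2+O(1)$. Since $\delta b\to0$, Proposition \ref{propmain} gives
\[
\|P\|\le Ca,\qquad \|Q\|\le Cb(1+\delta a),\qquad \|P-P_0\|=o(a).
\]
The second equation of (\ref{system}) then reads
\begin{align*}
Q&=R(\lambda_\mu)\big[\cI^*h-i\delta\,\cC_0P_0+o(\delta a)\big]\\
&=ib\,\pi_2\big(\cI^*h+\delta a\,\cC_0\pi_1\cI^*e\big)+O(1)+o(\delta ab).
\end{align*}
The first equation reads $P-P_0=R(\lambda_\eps)[i\delta\,\cC_0Q+O(\delta+\delta^2a)]$. Hence
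\[
\cI(P-P_0)=-i\delta ab\,(Y_1h+\delta a\,Y_2e)+O(\delta a)+o(\delta^2a^2b).
\]

The electric far-field pattern of $\bG v$ vanishes only for $v=0$, so its maximum is at least $c|v|$. The pair $(e,h)$ can be any real orthonormal pair, and the sign of either vector can be changed. If $Y_2\ne0$, we conclude from (\ref{dipole}) that
\begin{equation}\label{lower}
\sup\|\cR\|_*\ge c\,\delta^4ab\,\big(|Y_1|+\delta a|Y_2|\big)-C\delta^4a .
\end{equation}
It remains to exhibit an ellipsoid with $Y_2\ne0$, for (ii), and a pair of ellipsoids with $Y_1\ne0$, for (i).

Consider the ellipsoid $\{\sum y_j^2/\alpha_j^2<1\}$. Inside it, the Newtonian potential of a polynomial density of degree $k$ is a polynomial of degree $k+2$ \cite{Ferrers}. In particular, $\nabla(g_0*\chi_B)=-(L_1y_1,L_2y_2,L_3y_3)$ in $B$, where
\[
L_j=\frac{\alpha_1\alpha_2\alpha_3}{2}\int_0^\infty\frac{dt}{(\alpha_j^2+t)\prod_l(\alpha_l^2+t)^{1/2}} .
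\]
So $e_j$ is an eigenfield of $A$ with eigenvalue $\frac12-L_j$. By parity, $f=\nabla(y_2y_3)$ is an eigenfield too. If the ellipsoid is close to a ball, these eigenvalues are close to $\frac16$ and $\frac1{10}$, and they are isolated by Proposition \ref{propNP}. We have $\cC_0e_1=(0,-L_3y_3,L_2y_2)$, and therefore
\[
\langle\cC_0e_1,f\rangle=\frac{|B|}5\big(\alpha_2^2L_2-\alpha_3^2L_3\big).
\]
This is nonzero if $\alpha_2\neq\alpha_3$, because $\alpha^2/(\alpha^2+t)$ increases with $\alpha$. So $Y_2\ne0$ for the eigenvalues of $e_1$ and $f$, which proves (ii).

For (i), let $B_1$ be a ball and let $B_2$ be a nearly spherical ellipsoid with $L_1,L_2\ne\frac13$. Let $B=B_1\cup(B_2+\ell e_3)$ with $\ell$ large; a dilation then brings $B$ inside $\mathbb B$. The operator $A$ differs by $O(\ell^{-3})$ from the direct sum of the operators of the two components. Let $\tilde\pi_1$ and $\tilde\pi_2$ be the spectral projections onto its finite clusters of eigenvalues near $\frac16$ and $\frac12-L_2$. Then
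\[
\tilde\pi_1\cI^*e_1=\chi_{B_1}e_1+O(\ell^{-3}),\qquad
\tilde\pi_2\cI^*e_2=\chi_{B_2+\ell e_3}e_2+O(\ell^{-3}).
\]
Since $\|\cC_0\|$ is bounded in $\ell$,
\[
e_1\cdot\cI\tilde\pi_1\cC_0\tilde\pi_2\cI^*e_2=-\frac{|B_1||B_2|}{4\pi\ell^2}+O(\ell^{-3})\ne0 .
\]
Hence $Y_1\ne0$ for some pair of eigenvalues in these clusters.
\end{proof}

Part (i) shows that the bound of Theorem \ref{theoA} is attained. In this example the remainder, relative to the size $\delta^3/d_\sigma$ of the dipole term, is at least $c\,\delta^2/(d_\eps d_\mu)$. Part (ii) is the counterexample announced in the introduction.

\subsection{The regularity of the boundary}

We finally show that Theorem \ref{theoB}, unlike Theorem \ref{theoA}, does not extend to all open sets. We use many small spherical shells, whose resonances sweep out an interval as $\delta$ varies. Set
\[
I_\beta=\{s\in\R:\ \beta\le|s|\le\tfrac12-\beta\}.
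\]

\begin{lemm}\label{lemcloud}
Let $\beta>0$ be smaller than a suitable absolute constant. Let $B'\subset\mathbb B$ be smooth or empty, and let $O\subset\mathbb B$ be a ball at a positive distance from $B'$. There is a finite union $B''\subset O$ of spherical shells with disjoint closures such that, for $B=B'\cup B''$, every $s\in I_\beta$ outside a set of measure at most $\beta$ is an eigenvalue of $A_\delta$ for some $\delta\in(0,\beta]$.
\end{lemm}

\begin{proof}
Here $r$ is a small parameter, and the constants may depend on $\beta$, $B'$ and $O$.

\emph{Step 1: one shell.} On the shell $\{t<|y|<1\}$, the operator $\cK_B^*$ acts on the spherical harmonics of degree $n$ on the two spheres through the matrix
\[
\frac1{2n+1}\begin{pmatrix}1/2&(n+1)t^{n+2}\\ nt^{n-1}&-1/2\end{pmatrix},
\quad\text{with eigenvalues}\quad
\pm\frac{\sqrt{1+4n(n+1)t^{2n+1}}}{4n+2};
\]
see also \cite{ARYZ}. Fix $n\ge6$ with $1/(4n+2)<\beta$. Each $s\in I_\beta$ is one of these two eigenvalues for some $t=t(s)\in(0,1)$, which depends continuously on $s$.

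Let $\cH^{(n)}\subset\cH$ be the isotypic subspace of the irreducible representation of $SO(3)$ of degree $n$. It is invariant under $A_\delta$, and the spectrum of $A$ on it is $\{s,-s,\frac12\}$. As in Theorem \ref{theorange}, $A_\delta$ has on $\cH^{(n)}$ a continuous branch of eigenvalues $s+\kappa(s)\delta^2+O(\delta^4)$. Here $\kappa$ is positive and continuous, and the error is uniform on $I_\beta$. Dilating the shell by $r$ replaces $\delta$ by $r\delta$. For the dilated shell, the branch therefore covers $[s,s+c_1r^2]$ as $\delta$ runs over $[0,\beta]$, for some $c_1>0$.

Choose $s_1,\dots,s_N\in I_\beta$, with $N\le Cr^{-2}$, so that these intervals cover $I_\beta$. Place the corresponding shells, of outer radius $r$, at distinct points $y_j$ of a cubic lattice in $O$ with spacing $\ell=c\,r^{2/3}$. Their union is $B''$.

\emph{Step 2: approximate eigenfields.} Let $s\in I_\beta$. For some $j$ and some $\delta\in[0,\beta]$, the number $s$ is an eigenvalue for the $j$th shell alone, with a normalized eigenfield $f$ of degree $n$. Polynomial vector fields of degree at most $4$ contain only representations of degree at most $5$, so $f$ is orthogonal to them. Off the diagonal, the derivatives of order $k$ of the kernel of $A_\delta$ are $O(|x-y|^{-3-k})$. Taylor's formula then gives, on the other components of $B$,
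\[
|A_\delta f(y)|\le Cr^{13/2}|y-y_j|^{-8}.
\]
Consequently $\|(A_\delta-s)f\|\le C(r/\ell)^{13/2}\le Cr^{13/6}$. So $s$ lies within $Cr^{13/6}$ of an eigenvalue of $A_\delta$, and this eigenvalue belongs to $I_{\beta/2}$.

\emph{Step 3: counting.} Compare $A$ with the direct sum of the operators of $B'$ and of the individual shells. The block coupling the shells $i$ and $j$ has norm at most $Cr^3|y_i-y_j|^{-3}$. The block coupling $B'$ with $B''$ has norm at most $C|B''|^{1/2}$. By Schur's test, the difference has norm at most $C(r/\ell)^3\log(1/\ell)+Cr^{1/2}$, which tends to zero. By Step 1, the direct sum has at most $Cr^{-2}$ eigenvalues in $I_{\beta/8}$, counted with multiplicity. Hence $A$ has at most $Cr^{-2}$ eigenvalues in $I_{\beta/4}$.

The family $A_\delta$ is analytic and self-adjoint, and $\|\partial_\delta A_\delta\|\le C_0\delta$ with $C_0$ absolute. Its discrete eigenvalues lie on analytic branches \cite[Chapter VII]{Kato}, which move by at most $C_0\beta^2\le\beta/4$. So every branch that meets $I_{\beta/2}$ is defined on all of $[0,\beta]$ and starts in $I_{\beta/4}$. The ranges of these branches are at most $Cr^{-2}$ closed intervals.

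By Step 2, the $Cr^{13/6}$-neighborhoods of these intervals cover $I_\beta$. The intervals themselves therefore cover $I_\beta$ up to a set of measure $Cr^{1/6}$. Only finitely many of their points correspond to $\delta=0$. Taking $r$ small completes the proof.
\end{proof}

\begin{theo}\label{theorough}
There is an open set $B\subset\mathbb B$, whose boundary is smooth except at the origin, with the following property. Let $\mu=1$ and let $\eps$ be given by (\ref{drude}). For almost every $\omega\in(0,\omega_p)$, there are sequences $\delta_j\to0$ and $\tau_j\to\infty$ along which
\[
\liminf_{j\to\infty}\ \sup\|\cR\|_*\ge\tfrac12 .
\]
\end{theo}

\begin{proof}
Let $\lambda(s,\eta)$ be the value of $\lambda_\eps$ for $s_\eps(\omega)=s$ and $\tau=1/\eta$. Let $\beta_j=2^{-j}\beta_0$ with $\beta_0$ small. We construct smooth sets $B_1\subset B_2\subset\cdots$ and radii $r_j\downarrow0$, starting from $B_0=\emptyset$ and $r_0=\frac12$.

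Given $B_{j-1}$ and $r_{j-1}$, apply Lemma \ref{lemcloud} with $\beta=\beta_j$, $B'=B_{j-1}$ and a ball $O$ whose closure lies in $\{0<|y|<r_{j-1}\}$. Call the resulting set $B_j$. For $\eta>0$ consider the open set
\[
V_j(\eta)=\big\{s\in(-\tfrac12,\tfrac12):\ \|\cT_{B_j}(\lambda(s,\eta'),\delta)\|>3\pi\text{ for some }\delta\in(0,\beta_j],\ \eta'\in[\eta,\beta_j]\big\}.
\]
These sets increase as $\eta\downarrow0$. By Lemmas \ref{lempeak} and \ref{lemcloud}, their union covers $I_{\beta_j}$ up to measure $\beta_j$. Choose $\eta_j>0$ such that $|I_{\beta_j}\setminus V_j(\eta_j)|\le2\beta_j$.

For $s\in I_{\beta_j}$ and $\eta'\in[\eta_j,\beta_j]$, the quantity $|\Im\lambda(s,\eta')|$ is bounded below. So the resolvent of $\cL_\delta$ at these points is bounded, independently of the underlying set. Suppose that an open subset of $\{|y|<r_j\}$ is added to $B_j$, where $r_j\le\frac12\operatorname{dist}(0,B_j)$. Then the off-diagonal blocks of $\cL_\delta$, and the restriction of $\cF_\delta$ to the added set, have norm $O(r_j^{3/2})$. We can thus choose $r_j$ so small that any such addition changes $\cT$ by at most $\pi$, for all these $s$, $\eta'$ and all $\delta\le1$.

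Let $B=\bigcup_jB_j$. By the Borel--Cantelli lemma, almost every $s\in(-\frac12,\frac12)$ belongs to $I_{\beta_j}\cap V_j(\eta_j)$ for all large $j$. For such $s$ we have $\|\cT_B\|\ge2\pi$ for some $\delta_j\le\beta_j$ and $\tau_j\ge1/\beta_j$. By (\ref{Tbound}), $\sup\|U-U^i\|_*\ge\frac12$ for these parameters.

On the other hand, Lemma \ref{lemBE} with $X=\cI$ shows that $M(\lambda)$ is bounded on $\Gamma(s)$ for almost every $s$. So the dipole term in (\ref{expansion}) is $O(\delta_j^3)$, and the result follows.
\end{proof}

\section{Concluding remarks}\label{sec7}

We have determined the sharp remainder of the quasi-static expansion in terms of the distances to the spectrum. For Lipschitz particles with one resonant parameter, we have shown that the expansion is uniform in the relaxation time at almost every frequency.

Two cases are not settled here. The first is that of a Lipschitz particle for which both $s_\eps(\omega)$ and $s_\mu(\omega)$ lie in the essential spectrum. Theorem \ref{theoB} then still involves $d_\mu$, and we do not know whether this dependence can be removed. The second is that of a resonance that is not bright, in the limit of zero loss. Theorem \ref{theoC}(i) requires $\delta^4\le c\,\widehat d$ there, and we have not derived a formula beyond this range.

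\appendix
\section{The half-space and the flattening map}\label{app}

\begin{proof}[Proof of Lemma \ref{lemhalf}]
Choose coordinates in which $\Omega=\{y_3>h\}$, and write $\chi=\chi_\Omega$ and $T=T_\Omega$. Let $\varrho$ be the reflection in $\partial\Omega$, and set $\mathcal Vf(y)=\operatorname{diag}(1,1,-1)f(\varrho y)$. The operator $\mathcal V$ commutes with $\Pi$. If $u$ is curl free and $\mathcal Vu=-u$, its tangential components are odd, so $\chi u$ is curl free. If $u$ is divergence free and $\mathcal Vu=u$, its normal component is odd, so $\chi u$ is divergence free. For $L^2$ fields, both facts follow by radial mollification.

Let $f=\chi f$, $w=\Pi f$ and $w_\pm=(w\pm\mathcal Vw)/2$. The first fact gives $\Pi\chi w_-=\chi w_-$. The second, applied to $(I+\mathcal V)(f-w)$, gives $\Pi(f-2\chi w_+)=0$. Hence
\begin{equation}\label{images}
Tf=\chi w,\qquad \Pi Tf=\tfrac12w+\chi w_-,\qquad T^2f=\tfrac12Tf+\chi w_- .
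\end{equation}
Since $T\chi w_-=\chi w_-$, we get $(I-T)(T^2-\frac12T)=0$, that is, $p(T)=0$.

Now take $f=\chi\psi$. By (\ref{images}), the fields $f_l$ and $\Pi f_l$, $l\le2$, are fixed linear combinations of $f$, $w$, $\chi w$ and $\chi\mathcal Vw$. We may assume that $f\ne0$, so that $\Omega$ contains a point $y_0$ with $|y_0|\le r_0$. For $y\in\Omega$ we have $|\varrho y-y_0|\ge|y-y_0|$. It therefore suffices to show that $|w(y)|\le C(1+|y|)^{-3}$.

For $|y|\ge2r_0$, this follows from the decay of the kernel of $\Pi$. It remains to bound $w$. The derivatives $\partial_1,\partial_2$ commute with $\chi$ and $\Pi$, so $f$ and $w$ are bounded in $L^2(\R_{y_3};H^3(\R^2))$. Since $w$ is curl free and $w-f$ is divergence free,
\[
\partial_3w_j=\partial_jw_3\quad(j=1,2),\qquad
\partial_3(w_3-f_3)=-\sum_{j=1}^2\partial_j(w_j-f_j).
\]
Thus $w_1$, $w_2$ and $w_3-f_3$ are bounded in $H^1(\R;H^2(\R^2))\subset L^\infty(\R^3)$.
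\end{proof}

\begin{proof}[Proof of Lemma \ref{lemflat}]
We use the classical regularized flattening of a Lipschitz graph. Write $y=(y',y_3)$, and for $\epsilon>0$ define
\[
\tilde\phi(y)=\frac1{2\pi}\int_{\R^2}\phi(y'-\epsilon y_3z)\,e^{-|z|^2/2}dz,\qquad
\Phi(y)=\big(y',\,y_3+\tilde\phi(y)\big).
\]
The function $\tilde\phi$ is Lipschitz, $\tilde\phi(y',0)=\phi(y')$, and $|\partial_3\tilde\phi|\le C\epsilon\|\nabla\phi\|_\infty\le\frac12$ for small $\epsilon$. This gives all the properties except (\ref{besov}).

Up to a constant factor, the Fourier transform of $\tilde\phi$ is
\[
\frac{\hat\phi(\xi')}{\epsilon|\xi'|}\exp\Big(-\frac{\xi_3^2}{2\epsilon^2|\xi'|^2}\Big).
\]
The integral in (\ref{besov}) is the squared $H^{1/2}(\R^3)$ seminorm of $\nabla\tilde\phi$. It equals a constant times
\[
\int_{\R^3}|\xi|^3\,\big|\widehat{\tilde\phi}(\xi)\big|^2d\xi=C_\epsilon\int_{\R^2}|\xi'|^2|\hat\phi(\xi')|^2d\xi',
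\]
which is finite because $\nabla\phi\in L^2(\R^2)$.
\end{proof}

\end{document}
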